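\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,hyperref}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}\newcommand{\B}{\mathbb{B}}
\newcommand{\CT}{\mathcal{T}}\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf{a}}\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}\newcommand{\vg}{\mathbf{g}}
\newcommand{\vp}{\mathbf{p}}\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}\newcommand{\vz}{\mathbf{z}}
\DeclareMathOperator{\coef}{coef}\DeclareMathOperator{\wid}{width}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Coefficient Bounds for Branching Proofs}
\author{Claude}
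\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A branching proof certifies that a compact convex set $K\subseteq\R^n$ has no
integer point by splitting it along disjunctions $\va\vx\le b$ or
$\va\vx\ge b+1$ until every piece is empty. Dadush and Tiwari (CCC 2020) showed
that if $K$ has radius $R$, the coefficients of any such proof can be brought
down to $(nR)^{O(n^2)}$ at the price of a factor $O(n)$ in length. They asked
whether $(nR)^{O(n)}$ is enough. We show that it is: the normals can be bounded
by $n^{O(n)}R^{n-1}$ at the same price.

Our second result goes below this bound. For every $k\in[n]$, a proof of length
$s$ can be recompiled into one with coefficients $(nR)^{O(n/k)}$ and length
$(nRs)^{O(k)}$.

Finally, we give matching lower bounds. Neither the exponent $n-1$ nor the factor
$O(n)$ can be improved, and for $R\ge4n^2$ the exponent $O(k)$ is optimal too.
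We also exhibit a polytope in $[0,1]^n$ with a proof of length $3$ that needs
length $2^{\Omega(n/\log n)}$ when the normals are polynomially bounded.
\end{abstract}

\section{Introduction}

An integer programming solver that declares an instance infeasible, or a solution
optimal, has implicitly proved that some convex set contains no integer point.
The cost of such a proof depends on the number of its steps and on the size of
the numbers in each step. This paper is about how large the numbers must be if the
number of steps is to stay small.

\subsection{Branching Proofs}

Let $K\subseteq\R^n$ be compact and convex. Consider a rooted binary tree $\CT$
in which each internal node carries a disjunction $\va\vx\le b$ or
$\va\vx\ge b+1$, with \emph{normal} $\va\in\Z^n$ and $b\in\Z$. The two
inequalities label the edges to its left and right child. For a node $t$, let
$P_t$ be the polyhedron defined by the inequalities on the path from the root to
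$t$, and let $K_t:=K\cap P_t$. The tree is a \emph{branching proof} for $K$ if
$K_t=\emptyset$ at every leaf. Its \emph{length} $|\CT|$ is its number of nodes,
and $\coef(\CT)$ denotes the largest $\ell_\infty$ norm of its normals. When $K$ is
a polytope, the proof is \emph{certified} if each leaf also carries a Farkas
certificate of emptiness.

These proofs model branch and bound with general disjunctions, as in Lenstra's
algorithm~\cite{Len83}. For the polytopes of SAT formulas they are the
\emph{stabbing planes} refutations of Beame et al.~\cite{BFI18}.

\subsection{Complexity of Branching Proofs}

Cook, Coullard and Tur\'an~\cite{CCT87} showed that the bit-size of a cutting
plane proof can be made polynomial in its length and the input size. Beame et
al.\ asked for an analogue for stabbing planes, and Dadush and Tiwari~\cite{DT20}
supplied it. They proved that if $K$ lies in the $\ell_1$ ball of radius $R$, then
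every branching proof $\CT$ for $K$ can be recompiled into one of length
$O(n|\CT|)$ with coefficients at most $(10nR)^{(n+2)^2}$. The first open question
of their paper is whether this can be lowered to $(nR)^{O(n)}$. We know of no
improvement since.

Later work has concentrated on length. Fleming et al.~\cite{FGI21} simulated
branching proofs with small coefficients by cutting planes, at a cost that grows
with the coefficients. Lower bounds for unrestricted coefficients were given by
Dey, Dubey and Molinaro~\cite{DDM23} and by Gl\"aser and Pfetsch~\cite{GP24}.

It is classical that a linear inequality can be replaced by one with coefficients
$(nR)^{O(n)}$ that is equivalent on the integer points of a box of radius
$R$~\cite{MTT61,EHK19}. Frank and Tardos~\cite{FT87} compute a larger replacement
in polynomial time. This does not settle the question, because the leaves of a
branching proof must be empty over the reals.

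\subsection{Our Contributions}

Throughout, $n\ge2$ and $R\in\N$, and $\B_p^n$ is the unit $\ell_p$ ball. Our
upper bounds assume only that $K\subseteq R\B_2^n$, while our lower bound
examples lie in the smaller ball $R\B_1^n$.

\subparagraph*{Optimal Coefficients}
Our main result answers the question of Dadush and Tiwari.

\begin{theorem}\label{thm:main}
Let $K\subseteq R\B_2^n$ be compact and convex, and let $\CT$ be a branching
proof for $K$. Then $K$ has a branching proof $\CT'$ with
\[
|\CT'|\le(2n+1)|\CT|+2n\qquad\text{and}\qquad\coef(\CT')\le n^{O(n)}R^{n-1}.
\]
Its right hand sides are at most $n^{O(n)}R^n$ in absolute value, and its depth
exceeds that of $\CT$ by at most $2n$.
\end{theorem}

For stabbing planes, the coefficient bound drops from $2^{O(n^2\log n)}$ to
$2^{O(n\log n)}$. In general each disjunction now takes $O(n^2\log(nR))$ bits,
a saving of a factor $n$. The total for an uncertified proof remains
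$O(n^3\log(nR)|\CT|)$, as in~\cite{DT20}, whose auxiliary nodes were already this
cheap. For certified proofs we improve their bound of $O(n^6L)|\CT|$, counting
only non-zero multipliers as they do.

\begin{corollary}\label{cor:cert}
Let $K$ be a rational polytope described in $L$ bits, with a branching proof
$\CT$. Then $K$ has a certified branching proof of length $O(n)|\CT|$ and
bit-size $O(n^4L)|\CT|$.
\end{corollary}

\subparagraph*{Sketch of Theorem~\ref{thm:main}}
We keep the two-step plan of~\cite{DT20}: replace every disjunction by a small
one, then repair each leaf by $O(n)$ branchings that lower its dimension. Their
repair needs each new disjunction to store up to $n+1$ levels of Diophantine
approximation. Each level costs a factor $(nR)^{O(n)}$, which explains the exponent
$n^2$.

We ask only that each side of a new disjunction imply the corresponding old side
on the \emph{grid} $\frac1q\Z^n$ inside the ball, where $q$ is a few times the
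flatness constant. This is achievable with coefficients $n^{O(n)}R^{n-1}$. The new
leaves may be non-empty, but they contain no grid point. By the flatness theorem,
such a set has width less than one in some integer direction, so only one integer
slice in that direction survives. That slice again contains no grid point. Lenstra's
recursion therefore follows a single path, and ends within $n$ steps.

\subparagraph*{Trading Length for Coefficients}
At a larger cost in length, the coefficients can be pushed below the bound
proposed in~\cite{DT20}.

\begin{theorem}\label{thm:trade}
Let $K$ and $\CT$ be as in Theorem~\ref{thm:main}, and let $k\in[n]$. Then $K$ has
a branching proof $\CT'$ with
\[
|\CT'|\le9n\,(5\sqrt n\,R\,|\CT|)^k\qquad\text{and}\qquad
\coef(\CT')\le n^{O(n/k)}R^{n/k}.
\]
\end{theorem}

Thus coefficients $(nR)^{\delta n}$, for any fixed $\delta>0$ and large $n$, suffice
for length polynomial in $n$, $R$ and $|\CT|$. For stabbing planes, coefficients
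$2^{O(n)}$ suffice at quasi-polynomial cost.

In the proof, a disjunction that is too large is replaced by its leading digits.
This decides it outside a few hyperplanes, on each of which we start again. We
show that each such hyperplane holds only a tiny fraction of the Gaussian mass of
the current lattice, so restarts are nested fewer than $k$ deep.

\subparagraph*{Lower Bounds}
Our examples are boxes cut by one equation $\va\vx=1/2$ with $\va\in\Z^n$. Each
has a proof of length $3$, which branches on $\va\vx\le0$ or $\va\vx\ge1$.

\begin{theorem}\label{thm:lower}
In each case below there is a polytope $K\subseteq R\B_1^n$ with a branching proof
of length $3$, all of whose branching proofs $\CT$ have the stated property.
\begin{enumerate}
\item[(a)] For integers $s\ge2$ and $R\ge2ns$: if $|\CT|\le s$, then
$\coef(\CT)\ge\frac2n\lfloor R/(ns)\rfloor^{n-1}$.
\item[(b)] For $R\ge4n^2$: if $\coef(\CT)\le(nR)^{n/k}$ for some $k\in[n]$, then
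$|\CT|\ge(nR)^{(k-72)/432}$.
\item[(c)] For $R\ge n$ and $C\in\N$: if $\coef(\CT)\le C$, then $|\CT|\ge2n-1$.
\end{enumerate}
\end{theorem}

By (a), the exponent $n-1$ in Theorem~\ref{thm:main} is exact. By (c), the factor
$O(n)$ is needed for any coefficient bound that depends only on $n$ and $R$. By
(b), the exponent $k$ in Theorem~\ref{thm:trade} is optimal up to a constant
factor when $R\ge4n^2$. In particular, coefficients $(nR)^{o(n)}$ do not allow a
polynomial simulation. In the unit cube, it is already hard to refute that binary
addition is off by one half.

\begin{theorem}\label{thm:cube}
Let $n=3m+1$, and let
\[
K=\Big\{(\vx,\vy,\vz)\in[0,1]^{m}\times[0,1]^m\times[0,1]^{m+1}:
\sum_{i=1}^m2^{i-1}(x_i+y_i)-\sum_{i=1}^{m+1}2^{i-1}z_i=\tfrac12\Big\}.
\]
Then $K$ has a branching proof of length $3$, but every branching proof $\CT$ for
$K$ with $\coef(\CT)\le C$ has length $2^{\Omega(n/\log(nC))}$.
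\end{theorem}

Only the normals are restricted here; Farkas multipliers may be arbitrary. The
polytope does not come from a CNF formula.

\subsection{Conclusions}

For $R\ge4n^2$, our results show that $(nR)^{\Theta(n)}$ is the coefficient size
needed to simulate all branching proofs with polynomial overhead. Several
questions remain. In the unit cube, the corresponding size lies between
$2^{\Omega(n/\log n)}$ and $2^{O(n\log n)}$, and for SAT polytopes we prove no lower
bound. Our examples have $|\CT|=3$, so they do not decide whether
Theorem~\ref{thm:trade} holds with length $(nR)^{O(k)}|\CT|$. Lastly, our
recompilations are existence results, and we do not claim that they run in
polynomial time.

\subsection{Organization}

Section~\ref{sec:prelims} gathers the lattice tools. Section~\ref{sec:main} proves
Theorem~\ref{thm:main} and its corollary, Section~\ref{sec:trade} proves the
trade-off, and Section~\ref{sec:lower} proves the lower bounds.

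\section{Preliminaries}\label{sec:prelims}

\subparagraph*{Basic Notation}
We write $\va\vx$ for the inner product, $\|\cdot\|$ for the Euclidean norm and
$\ve_i$ for the standard basis vectors. For non-empty compact $S$, let
$\wid(S,\vg):=\max_{\vx,\vy\in S}\vg(\vx-\vy)$. This is a seminorm in $\vg$, and it
is at most $2R\|\vg\|$ if $S\subseteq R\B_2^n$. The dual of a lattice $\Lambda$ is
$\Lambda^*:=\{\vg\in\operatorname{span}\Lambda:\vg\vz\in\Z\ \forall\vz\in\Lambda\}$.
A non-zero lattice vector is \emph{primitive} if it is not $j$ times a lattice
vector for any integer $j\ge2$.

It is enough to bound normals. Indeed, let $K\subseteq R\B_2^n$. If $b\ge R\|\va\|$
or $b+1\le-R\|\va\|$, then one side of the disjunction contains $K$, and the node
can be replaced by the subtree on that side. So we may always arrange that
$|b|\le R\|\va\|+1$.

\subsection{The Flatness Theorem}

\begin{theorem}[\cite{KL88}]\label{thm:flat}
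There is an integer $\phi=\phi(n)$, with $n\le\phi=O(n^2)$, such that the following
holds. Let $\Lambda$ be a lattice of rank between $1$ and $n$, and let
$S\subseteq\operatorname{span}\Lambda$ be non-empty, compact, convex and disjoint
from $\Lambda$. Then $\wid(S,\vg)\le\phi$ for some non-zero $\vg\in\Lambda^*$.
\end{theorem}

The theorem is usually stated for full-dimensional $S$; the general case follows
by passing to a small neighborhood. Nearly linear bounds on $\phi$ are now
known~\cite{RR23,LRR26}, but any polynomial bound will do. We fix
\[
q:=4\phi,\qquad \eps:=\frac1{4qR},\qquad N:=\lceil\sqrt n/\eps\rceil,\qquad
D:=\sqrt n\,N^{n-1},
\]
and call the elements of $\frac1q\Z^n$ \emph{grid points}.

\subsection{Branching on Affine Subspaces}

\begin{definition}[Admissible Subspace]
An affine subspace $V\subseteq\R^n$ is \emph{$X$-admissible} if it contains an
integer point and equals $\{\vx:\vu_i\vx=w_i,\ i\in[j]\}$ for some $j\ge0$, where
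$w_i\in\Z$ and the $\vu_i\in\Z^n$ are linearly independent, with Gram--Schmidt
vectors $\vu_i^*$ of norm at most $X$.
\end{definition}

Given such a $V$, we always write $U$ for the parallel linear subspace, $\Pi$ for
the orthogonal projection onto $U$, and $\Lambda:=U\cap\Z^n$. Recall that
$\Lambda^*=\Pi(\Z^n)$. An \emph{integral function} on $V$ is the restriction $f$ of
a map $\vx\mapsto\va\vx-b$ with $\va\in\Z^n$ and $b\in\Z$. Its gradient is
$\nabla f=\Pi\va$, and every vector of $\Lambda^*$ arises as such a gradient. To
\emph{branch on $f$} is to branch on $f\le0$ or $f\ge1$, using any pair $(\va,b)$
that represents $f$.

\begin{lemma}\label{lem:sub}
Let $V$ be $X$-admissible, and let $f$ be an integral function on $V$ with
$\|\nabla f\|\le X$.
\begin{enumerate}
\item[(i)] $f$ is represented by some $(\va,b)$ with $\|\va\|\le\sqrt nX$.
\item[(ii)] If $\nabla f$ is primitive in $\Lambda^*$, then $V\cap\{f=i\}$ is
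$X$-admissible for every $i\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $j=n$, take $\va=0$. Otherwise start from any representation, and subtract
integer multiples of $\vu_i\vx-w_i$, for $i=j,\dots,1$ in turn, so that the
component of $\va$ along each $\vu_i^*$ has norm at most $\|\vu_i^*\|/2$. Then
$\|\va\|^2\le X^2+jX^2/4\le nX^2$.

(ii) A primitive vector of $\Lambda^*$ maps $\Lambda$ onto $\Z$, so $f$ takes every
integer value on $V\cap\Z^n$. The Gram--Schmidt vector of the new equation is
$\nabla f$.
\end{proof}

We will use the following fact twice. If $F$ is any affine function on $V$, then
\begin{equation}\label{eq:center}
\text{there is }c\in\Z\text{ with }|F-c|\le\tfrac12+R\|\nabla F\|
\text{ on }V\cap R\B_2^n.
\end{equation}
To see this, round the value of $F$ at the point $\vx_0$ of $V$ nearest the origin,
and note that $\|\vx-\vx_0\|\le\|\vx\|$ for $\vx\in V$.

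For integers $\alpha\le\beta$, to \emph{enumerate $f$ over $[\alpha,\beta]$} is to
branch on $f-i$ for $i=\alpha-1,\dots,\beta$, continuing each time in the right
child. This adds $2(\beta-\alpha+2)$ nodes. Its leaves are the two \emph{ends}
$f\le\alpha-1$ and $f\ge\beta+1$, and the \emph{slices} $f=i$ for
$\alpha\le i\le\beta$.

\subsection{Simultaneous Diophantine Approximation}

\begin{definition}[Approximable Direction]
A vector $\vg\in U$ is \emph{$Y$-approximable} if there are $\vv\in\Lambda^*$ and
$\theta>0$ with $\eps<\|\theta\vg\|\le Y$ and $\|\vv-\theta\vg\|\le\eps$.
Note that this forces $\vv\ne0$.
\end{definition}

\begin{lemma}\label{lem:dir}
Every non-zero $\vg\in U$ is $D$-approximable.
\end{lemma}
\begin{proof}
One coordinate of $\vg/\|\vg\|_\infty$ is $\pm1$. Dirichlet's theorem, applied to
the other $n-1$, gives an integer $1\le l\le N^{n-1}$ and $\vu\in\Z^n$ with
$\|\vu-\theta\vg\|_\infty\le1/N$, where $\theta:=l/\|\vg\|_\infty$. Then
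$1\le\|\theta\vg\|\le D$, and $\vv:=\Pi\vu$ satisfies
$\|\vv-\theta\vg\|\le\sqrt n/N\le\eps$.
\end{proof}

\section{Bounding the Coefficients}\label{sec:main}

The two steps below are stated for an admissible subspace $V$ and a parameter
$Y\ge1$, since Section~\ref{sec:trade} needs them in this generality.

\subsection{Step 1: Replacing Disjunctions on the Grid}

\begin{definition}[Substitute]
Let $f,f'$ be integral functions on $V$. We call $f'$ a \emph{substitute} for $f$
if every grid point $\vx\in V\cap R\B_2^n$ satisfies
\[
f'(\vx)\le0\Rightarrow f(\vx)\le0\qquad\text{and}\qquad
f'(\vx)\ge1\Rightarrow f(\vx)\ge1.
\]
A substitute is \emph{minimal} if $\|\nabla f'\|$ is as small as possible.
\end{definition}

Minimal substitutes exist, because $f$ is a substitute for itself and $\Lambda^*$
is discrete. The next lemma says that they are either small or badly approximable.

\begin{lemma}\label{lem:min}
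Let $f'$ be a minimal substitute for $f$, and let $\vg:=\nabla f'$. If $\vg$ is
$Y$-approximable, then $\|\vg\|<8qY$.
\end{lemma}
\begin{proof}
Let $\vv,\theta$ witness approximability, and suppose that $\|\vg\|\ge8qY$. Then
$\eta:=q\theta\le1/8$. Let $h_0$ be an integral function with gradient $\vv$. The
gradient of $qh_0-\eta f'$ has norm at most $q\eps=1/(4R)$. By~\eqref{eq:center},
there is $c\in\Z$ such that $h:=qh_0-c$ satisfies
\[
|h-\eta f'|\le3/4\quad\text{on }V\cap R\B_2^n.
\]
The function $h$ is integral, and it takes integer values at all grid points of $V$.

Put $f'':=f'-h$, and consider a grid point of $V\cap R\B_2^n$. If $h=0$ there, then
$f''=f'$. If $h\ge1$, then $\eta f'\ge h/4$, so $f'\ge2h$ and both $f'$ and $f''$ are
at least $1$. Symmetrically, if $h\le-1$, both are at most $-1$. Hence $f''$ is
also a substitute for $f$. But
\[
\|\nabla f''\|=\|(1-\eta)\vg-q(\vv-\theta\vg)\|
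\le\|\vg\|-q\|\theta\vg\|+q\eps<\|\vg\|,
\]
contradicting minimality.
\end{proof}

\subsection{Step 2: Refuting Sets without Grid Points}

\begin{lemma}\label{lem:narrow}
Let $S\subseteq V\cap R\B_2^n$ be non-empty, compact and convex, with no grid
point. Then $\wid(S,\vg)\le1/4$ for some non-zero $\vg\in\Lambda^*$. If this $\vg$
is $Y$-approximable, there is a primitive $\vv\in\Lambda^*$ with $\|\vv\|\le Y+1$
and $\wid(S,\vv)<1$.
\end{lemma}
\begin{proof}
Fix $\vp\in V\cap\Z^n$. Since $\vp\notin S$, we have $\dim V\ge1$. The set
$q(S-\vp)\subseteq U$ misses $\Lambda$, so Theorem~\ref{thm:flat} gives $\vg$ with
$\wid(S,\vg)\le\phi/q=1/4$.

If $\|\vg\|\le Y$, take $\vv:=\vg$. Otherwise take the pair $\vv,\theta$ that
witnesses approximability. Then $\theta<1$, so $\wid(S,\vv)\le1/4+2R\eps<1$, and
$\|\vv\|\le Y+\eps$. In both cases, dividing $\vv$ by a positive integer makes it
primitive and preserves the bounds.
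\end{proof}

Suppose that $\vv\in\Lambda^*$ is primitive and $\wid(S,\vv)<1$. The \emph{flat
step along $\vv$} takes an integral function $h$ with gradient $\vv$ and enumerates
it over the single value $\alpha:=\lceil\min_Sh\rceil$. Both ends miss $S$, because
$\alpha-1<\min_Sh$ and $\max_Sh<\alpha+1$. The step thus adds four nodes and leaves
only the slice $S\cap\{h=\alpha\}$ to be refuted.

\begin{lemma}\label{lem:gridfree}
A compact convex set $S\subseteq R\B_2^n$ with no grid point has a branching proof
of length at most $4n+1$ and depth at most $2n$, whose normals have Euclidean norm
at most $\sqrt n(D+1)$.
\end{lemma}
\begin{proof}
Start with $V=\R^n$. While $S$ is non-empty, Lemmas~\ref{lem:dir}
and~\ref{lem:narrow} provide a flat step along a vector of norm at most $D+1$.
Replace $V$ and $S$ by their slices. By Lemma~\ref{lem:sub}, $V$ stays
$(D+1)$-admissible and the normals can be chosen as claimed. Each step lowers
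$\dim V$ by one. After $n$ steps $V$ would be an integer point, so $S$ is empty by
then.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

At each internal node of $\CT$, replace the function $\va\vx-b$ by a minimal
substitute on $V=\R^n$. By Lemmas~\ref{lem:dir} and~\ref{lem:min}, the new normals
have norm less than $8qD$.

Let $S_t$ be the new relaxation at a leaf $t$. A grid point of $S_t$ would satisfy
all the original inequalities on the path to $t$, and so would lie in
$K_t=\emptyset$. Hence Lemma~\ref{lem:gridfree} applies to $S_t$, and we attach the
resulting proof at $t$. There are $(|\CT|+1)/2$ leaves, each receiving at most $4n$
new nodes and $2n$ new levels. This gives the bounds on length and depth.

Since $\sqrt n(D+1)\le8qD$ and $N\le17\sqrt n\,\phi R$, all normals have norm at most
\[
8qD\le2\,(17\sqrt n\,\phi)^nR^{n-1}=n^{O(n)}R^{n-1}.
\]
The right hand sides are bounded as in Section~\ref{sec:prelims}.\qed

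\subsection{Proof of Corollary~\ref{cor:cert}}

We may take $R=2^{O(L)}$ \cite[Chapter~10]{Sch86}, and we have $L\ge n$. Every
number in the proof given by Theorem~\ref{thm:main} then has $O(nL)$ bits. The same
holds for the inequalities of $K$ after clearing denominators. At each leaf, choose
a Farkas certificate of minimal support. It has at most $n+1$ non-zero entries,
which by Cramer's rule can be taken to be, up to sign, minors of order at most $n$ of
the constraint matrix. Each has $O(n^2L)$ bits. So each of the $O(n|\CT|)$ nodes
takes $O(n^3L)$ bits.\qed

\section{Trading Length for Smaller Coefficients}\label{sec:trade}

We measure progress by Gaussian mass, a standard tool in the geometry of numbers
since Banaszczyk~\cite{Ban93}. Let $\rho:=\phi/\eps$ and $\sigma:=3\rho=48\phi^2R$.
For a linear subspace $U$, put
\[
\Phi(U):=\sum_{\vz\in U\cap\Z^n}\exp(-\|\vz\|^2/\sigma^2).
\]
This is monotone in $U$, and $1\le\Phi(U)\le(1+\sqrt\pi\sigma)^n<(3\sigma)^n$.

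Call an admissible subspace $V$ \emph{thin} if $\Lambda^*$ has a non-zero vector of
norm at most $2\eps$. A shortest such vector is primitive, and every
$S\subseteq V\cap R\B_2^n$ has width at most $4R\eps<1$ along it. So a thin subspace
always allows a flat step.

\subsection{Slicing along a Badly Approximable Direction}

\begin{lemma}\label{lem:drop}
Suppose that $V$ is not thin, that $Y\ge\sqrt n$, and that $\vg\in U\setminus\{0\}$
is not $Y$-approximable. Then there are a primitive $\vv\in\Lambda^*$ and
$\theta>0$ with
\[
\|\theta\vg\|\le Y,\qquad\|\vv-\theta\vg\|\le\frac{\sqrt n}2,\qquad
\Phi(U\cap\vv^\perp)\le\frac{17\sqrt n}{Y}\,\Phi(U).
\]
\end{lemma}
\begin{proof}
Scale $\vg$ so that $\|\vg\|=1$. Round $Y\vg$ to the nearest integer vector and
project onto $U$. This gives $\vv_0\in\Lambda^*$ with $\|\vv_0-Y\vg\|\le\sqrt n/2$,
so $\vv_0\ne0$. Write $\vv_0=j\vv$ with $\vv$ primitive and $j\in\N$, and set
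$\theta:=Y/j$. The first two claims hold.

For the third, consider the flat cylinder
\[
E:=\{\tau\vg+\vy:\ |\tau|\le\rho/Y,\ \vy\in U\cap\vg^\perp,\ \|\vy\|\le\rho\}.
\]
Write a non-zero $\vu\in\Lambda^*$ as $\gamma\vg+\vd$ with $\vd\perp\vg$, where
$\gamma\ge0$ after a change of sign. Then $\wid(E,\vu)=2\rho(\gamma/Y+\|\vd\|)$.
If $\gamma\le\eps$, then $\|\vd\|>\eps$ because $V$ is not thin. If
$\eps<\gamma\le Y$, then $\|\vd\|>\eps$ because $\vg$ is not $Y$-approximable.
Otherwise $\gamma/Y>1$. In every case $\wid(E,\vu)>2\rho\eps>\phi$. By
Theorem~\ref{thm:flat}, every translate of $E$ in $U$ meets $\Lambda$.

For $s\in[0,\rho]$, choose $\vz_s\in\Lambda\cap(s\vg+E)$. Then
$\|\vz_s\|\le3\rho=\sigma$, and
\[
|\vv_0\vz_s-Ys|\le Y|\vg\vz_s-s|+\|\vv_0-Y\vg\|\,\|\vz_s\|
\le\rho+\tfrac32\sqrt n\rho<3\sqrt n\rho.
\]
Let $s$ run over the multiples of $6\sqrt n\rho/Y$ in $[0,\rho]$. We obtain at least
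$Y/(6\sqrt n)$ points $\vz_s$ with distinct values of $\vv_0\vz_s$. They therefore
lie in distinct cosets of $\Lambda':=\Lambda\cap\vv^\perp$. Pairing $\vy$ with $-\vy$
shows, for each such point $\vz$, that
\[
\sum_{\vy\in\Lambda'}e^{-\|\vz+\vy\|^2/\sigma^2}
=e^{-\|\vz\|^2/\sigma^2}\sum_{\vy\in\Lambda'}e^{-\|\vy\|^2/\sigma^2}
\cosh(2\vz\vy/\sigma^2)\ge e^{-1}\,\Phi(U\cap\vv^\perp).
\]
Summing over these cosets and using $6e<17$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trade}}

Set
\[
Y:=17\sqrt n\,(3\sigma)^{n/k},\qquad X:=8qY,\qquad
H:=\lceil\sqrt nR\rceil,\qquad W:=2H+1.
\]
We describe a recursive procedure that takes a triple $(V,S,t)$ and returns a
branching proof for $S$. Here $t$ is a node of $\CT$, and we maintain the invariant
\begin{quote}
$V$ is $X$-admissible, $S\subseteq V\cap K$ is compact and convex, and every grid
point of $S$ lies in $K_t$.
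\end{quote}
The initial call uses $\R^n$, $K$ and the root. Whenever we recurse on a slice, we
intersect both $V$ and $S$ with it and keep $t$. The procedure applies the first
case that fits.

\begin{enumerate}
\item \emph{$S$ is empty.} Return a single leaf.

\item \emph{$V$ is thin.} Take a flat step along a shortest non-zero vector of
$\Lambda^*$, and recurse on the slice.

\item \emph{$t$ is internal.} Let $f'$ be a minimal substitute on $V$ for the
function on which $t$ branches, and let $\vg:=\nabla f'$.
\begin{enumerate}
\item If $\|\vg\|\le X$, branch on $f'$. Recurse on $S\cap\{f'\le0\}$ and
$S\cap\{f'\ge1\}$, with the same $V$ and with the left and right child of $t$
respectively.
\item Otherwise $\vg$ is not $Y$-approximable, by Lemma~\ref{lem:min}. Take
$\vv,\theta$ from Lemma~\ref{lem:drop}, noting that $\theta<1$.
By~\eqref{eq:center}, some integral function $h$ with gradient $\vv$ satisfies
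$|h-\theta f'|\le\frac12+\frac12\sqrt nR\le H$ on $S$. Enumerate $h$ over $[-H,H]$.
On $S$, the lower end implies $f'\le0$, and the upper end implies
$f'\ge1/\theta\ge1$. Recurse on the two ends as in (a), and recurse on the $W$ slices.
\end{enumerate}

\item \emph{$t$ is a leaf.} Then $S$ has no grid point. Take $\vg$ from
Lemma~\ref{lem:narrow}.
\begin{enumerate}
\item If $\vg$ is $Y$-approximable, take the flat step given by that lemma, and
recurse on the slice.
\item Otherwise $\|\vg\|>Y$. Indeed, $\|\vg\|>2\eps$ since $V$ is not thin, so if
$\|\vg\|\le Y$ then $\vg$ would approximate itself. Take $\vv,\theta$ from
Lemma~\ref{lem:drop}. As $\theta<1$, we have $\wid(S,\vv)\le1/4+\sqrt nR<H+1$.
Let $h$ be an integral function with gradient $\vv$, and enumerate it over
$[\alpha,\alpha+H]$, where $\alpha:=\lceil\min_Sh\rceil$. Both ends miss $S$.
Recurse on the $H+1$ slices.
\end{enumerate}
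\end{enumerate}

\subparagraph*{Correctness and Coefficients}
Every function on which we branch has gradient of norm at most $X$, and we slice
only along primitive gradients. By Lemma~\ref{lem:sub}(ii), all subspaces are
$X$-admissible. When we pass to a child of $t$, the condition on grid points is
preserved by the definition of a substitute. Every recursive call lowers $\dim V$ or
descends in $\CT$, so the procedure terminates with a branching proof $\CT'$ for $K$.
By Lemma~\ref{lem:sub}(i), we can choose its normals so that
\[
\coef(\CT')\le\sqrt nX=544\,n\phi\,(144\phi^2R)^{n/k}=n^{O(n/k)}R^{n/k}.
\]

\subparagraph*{Length}
Call the recursive calls on slices in cases 3(b) and 4(b) \emph{restarts}. No call
increases $\Phi(U)$. By Lemma~\ref{lem:drop}, a restart divides it by at least
$(3\sigma)^{n/k}$. Since $1\le\Phi<(3\sigma)^n$, any chain of nested calls contains at
most $k-1$ restarts.

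A \emph{phase} consists of the initial call or a restart, together with all calls
reached from it without a further restart. Within a phase, each node $t$ of $\CT$ is
entered at most once. It then undergoes at most $n$ flat steps, followed by at most
one step of type 3(a), 3(b) or 4(b). A phase thus creates at most
$(4n+2W+2)|\CT|\le4nW|\CT|$ nodes and makes at most $W|\CT|$ restarts. The number of
phases is at most $\sum_{i<k}(W|\CT|)^i\le2(W|\CT|)^{k-1}$. Since $W\le5\sqrt nR$,
\[
|\CT'|\le1+8n(W|\CT|)^k\le9n\,(5\sqrt nR|\CT|)^k.\qed
\]

\section{Lower Bounds for Small Coefficients}\label{sec:lower}

Let $Q$ be a box with integer vertices, let $\va\in\Z^n$, and put
$K:=\{\vx\in Q:\va\vx=1/2\}$. For a leaf $t$ of a branching proof for $K$, define
\[
Z_t:=\{\vx\in Q\cap P_t\cap\Z^n:\va\vx=0\}.
\]
These sets partition the integer solutions of $\va\vx=0$ in $Q$. We will show that
small coefficients force each $Z_t$ into an affine subspace of large codimension,
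and that such a subspace holds few solutions. As in the lower bound of~\cite{DT20},
we examine the dual certificate at a leaf. The counting steps are the standard
arguments behind Siegel's lemma and Odlyzko's lemma~\cite{Odl88}.

\begin{lemma}\label{lem:rank}
Suppose that $1,M,\dots,M^{m-1}$ occur among the entries of $\va$, where $M\ge2$ is
an integer. Let $C\ge1$, let $\CT$ be a branching proof for $K$ with
$\coef(\CT)\le C$, and let $t$ be a leaf with $Z_t\ne\emptyset$. Then there are $r$
inequalities of $Q\cap P_t$, with linearly independent normals
$\vu_1,\dots,\vu_r$, that are tight on all of $Z_t$, where
\begin{enumerate}
\item[(i)] $r\ge1$ if $C<2M^{m-1}/n$;
\item[(ii)] $M^m\le(n^2CM)^{r+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polytope $Q\cap P_t$ misses the hyperplane $\va\vx=1/2$ and contains a point with
$\va\vx=0$. So the maximum of $\va\vx$ over it is below $1/2$. A basic optimal dual
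solution gives at most $n$ of its inequalities $\vu_i\vx\le w_i$, with independent
normals, and multipliers $\lambda_i\ge0$ such that $\va=\sum_i\lambda_i\vu_i$ and
$\sum_i\lambda_iw_i<1/2$. Hence
\[
\sum_i\lambda_i(w_i-\vu_i\vx)<1/2\qquad\text{for all }\vx\in Z_t.
\]
The slacks are non-negative integers, so every inequality with $\lambda_i\ge1/2$ is
tight on $Z_t$. Number these inequalities $1,\dots,r$. Then
\[
\va=\sum_{i\le r}\lambda_i\vu_i+\vd,\qquad\|\vd\|_\infty\le nC/2.
\]
If $r=0$, then $M^{m-1}\le nC/2$. This proves (i).

For (ii), let $\vz$ take values in $\{0,\dots,M-1\}$ on the $m$ distinguished
coordinates and vanish elsewhere. Then $\va\vz$ takes $M^m$ distinct integer values.
Each $\vu_i\vz$ takes at most $nC(M-1)+1\le n^2CM$ values. Once
$\vu_1\vz,\dots,\vu_r\vz$ are fixed, $\va\vz$ is confined to an interval of length
$n^2C(M-1)/2$, and so also takes at most $n^2CM$ values.
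\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Take $\va:=(1,M,\dots,M^{n-1})$ and $Q:=[-\beta,\beta]^n$, so that
$K\subseteq n\beta\,\B_1^n$. Let $\CT$ be a branching proof for $K$. Since
$K\ne\emptyset$, we have $\coef(\CT)\ge1$.

For (a) and (b) we take $\beta=Mh$ with $h\in\N$, and consider the random point
\[
\vx:=\sum_{i=1}^{n-1}c_i(M\ve_i-\ve_{i+1}),
\]
where the $c_i$ are independent and uniform in $\{0,\dots,h-1\}$. It lies in
$Q\cap\Z^n$ and satisfies $\va\vx=0$. The vectors $M\ve_i-\ve_{i+1}$ form a basis of
$\va^\perp$. Therefore the $r$ equations of Lemma~\ref{lem:rank} give a linear system
in the $c_i$ of rank at least $r-1$. A system of rank $r'$ determines $r'$ of the
$c_i$ from the others, so it holds with probability at most $h^{-r'}$.

\subparagraph*{Part (a)}
Let $h:=s$ and $M:=\lfloor R/(ns)\rfloor\ge2$, and suppose that
$C:=\coef(\CT)<2M^{n-1}/n$. Each non-empty $Z_t$ satisfies an equation with a normal
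$\vu_1\ne0$ of $\ell_\infty$ norm less than $M^{n-1}$. Since $a_1=1$, the vector
$\vu_1$ is not parallel to $\va$, so the equation has rank one in the $c_i$. Thus
$\Pr[\vx\in Z_t]\le1/s$. The tree has at least $s$ leaves, and $|\CT|\ge2s-1>s$.

\subparagraph*{Part (b)}
Let $h:=M:=\lfloor\sqrt{R/n}\rfloor\ge2$ and $C:=(nR)^{n/k}$. We may assume that
$k\ge72$. As $R\ge4n^2$, we have $M\ge(R/n)^{1/4}\ge(nR)^{1/12}$ and
$n^2CM\le(nR)^{3n/k}$. Lemma~\ref{lem:rank}(ii) then gives $r+1\ge k/36$ for every
non-empty $Z_t$. So $\Pr[\vx\in Z_t]\le M^{-(k/36-2)}$, and the number of leaves is
at least $(nR)^{(k-72)/432}$.

\subparagraph*{Part (c)}
Let $\beta:=1$ and $M>(n^2C)^{n-1}$, and let $t$ be the leaf with $0\in Z_t$.
Lemma~\ref{lem:rank}(ii) forces $r\ge n-1$. No inequality of $Q$ is tight at the
origin, so the path to $t$ has at least $n-1$ edges. Hence $|\CT|\ge2n-1$.\qed

\subsection{Proof of Theorem~\ref{thm:cube}}

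Choose $\vx,\vy\in\{0,1\}^m$ independently and uniformly, and let $\vz$ be the binary
expansion of the sum of the two numbers they represent. This is a random integer
solution of the equation with right hand side $0$. Order the coordinates as
\[
(x_1,y_1,z_1),\ \dots,\ (x_m,y_m,z_m),\ z_{m+1}.
\]
The first $i-1$ triples determine the carry into position $i$. Given them, the
$i$-th triple is uniform on the four points of $\{0,1\}^3$ whose parity equals that
carry. These four points are affinely independent. So an equation whose last non-zero
coefficient lies in the $i$-th triple holds with conditional probability at most $3/4$.

Let $Z_t$ be non-empty. Lemma~\ref{lem:rank} with $M=2$ gives
$r\ge m/\log_2(2n^2C)-1$ independent equations that hold on $Z_t$. After Gaussian
elimination, their last non-zero coefficients occupy distinct coordinates, and so meet
at least $(r-1)/3$ triples. Keep one equation for each of these triples, and reveal the
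triples in order. The random solution lies in $Z_t$ with probability at most
$(3/4)^{(r-1)/3}$. Therefore
\[
|\CT|\ge(4/3)^{(m/\log_2(2n^2C)-2)/3}.
\]
Since also $|\CT|\ge3$, the length is $2^{\Omega(n/\log(nC))}$.\qed

\end{document}
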